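\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Sharp asymptotics of the $p$-Laplacian flow with critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behaviour of the $p$-Laplacian evolution
equation at the critical exponent $p=2n/(n+1)$. For compactly supported
data, with no symmetry, we find an equivalent of the solution in uniform
relative error. It depends only on the mass and on a radius attached to
the initial positivity set. The optimal decay estimate for bounded data
of finite mass follows.
\end{abstract}

\maketitle

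\section{Introduction}

The large-time behaviour of a nonlinear diffusion process is usually
described by a selfsimilar solution, which is selected by the
conservation of mass. This description breaks down when diffusion is too
fast. We consider the $p$-Laplacian equation, PLE for short,
\begin{equation}\label{ple}
u_t=\dv(|\nabla u|^{p-2}\nabla u),\qquad u(\cdot,0)=u_0\ge0,
\end{equation}
posed in $\RR^n$, $n\ge2$, where the transition takes place at
$p_c=2n/(n+1)$. For $p>p_c$, solutions of finite mass approach the
Barenblatt solution, cf.\ \cite{KV} and, for convergence in relative
error when $p_c<p<2$, \cite{BSS}, \cite{BCS}. For $p<p_c$, bounded
integrable solutions vanish in finite time, \cite{V06}. For $p=p_c$ the
mass $M=\int u_0$ is still conserved, but no Barenblatt solution exists.

The fast diffusion equation $u_t=\Delta u^m$ in $\RR^N$ has a similar
transition at $m=(N-2)/N$. In that case Galaktionov, Peletier and
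V\'azquez \cite{GPV}, after a formal analysis by King \cite{Ki}, obtained
the law $\log\|u(t)\|_\infty\sim-C_NM^{-2/(N-2)}t^{N/(N-2)}$. The
corresponding analysis for the PLE is posed as an open problem in
\cite{V23}, Section 5.2; see also the introduction of \cite{BCS}.

We solve this problem here, and we obtain an equivalent of the solution
itself, not only of its logarithm. Let $\omega$ be the area of the unit
sphere, and put
\begin{equation}\label{Lambda}
\Lambda(t)=\frac{n(n-1)}{n+1}
\Big(\frac{2\omega}{(n+1)M}\Big)^{\frac2{n-1}}\,t^{\frac{n+1}{n-1}} .
\end{equation}
At this level of precision the mass is not the only information that the
flow retains. We shall see that the function
$F_\Omega(x)=\sup_{t>0}t^{-(n+1)/2}u(x,t)$ depends on $u_0$ only through
the set $\Omega=\{u_0>0\}$. When $\Omega$ is bounded we define its
\emph{radius} by comparison with balls:
\[
\rho(\Omega)=\inf\{r>0:\ F_\Omega(x)\le F_{B_r}(x)\ \text{for all large }|x|\}.
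\]
This number is positive and finite, it is nondecreasing in $\Omega$, and
$\rho(B_r)=r$. Our result is the following.

\begin{theorem}\label{main}
Let $n\ge2$ and $p=2n/(n+1)$. Let $u$ be the solution of \eqref{ple} with
$0\le u_0\in L^1(\RR^n)\cap L^\infty(\RR^n)$ and $M>0$. There are positive
constants $c_n$ and $C_n$, depending only on $n$, with the following
properties.

{\rm (i)} If $u_0$ has compact support, then $u/\UU\to1$ uniformly in
$\RR^n$ as $t\to\infty$, where
\begin{gather*}
\UU(x,t)=\frac{(n-1)M}{2\omega}\,
\frac{\Lambda^{\frac{n-1}2}}{\big(\log(|x|+R)\big)^{\frac{n+1}2}}\,
\Big(|x|^{\frac{2n}{n-1}}+R^{\frac{2n}{n-1}}\Big)^{-\frac{n-1}2},\\
R(t)=c_n\,\rho(\Omega)\,\Lambda^{\frac{n+1}{2n}}e^{\Lambda}.
\end{gather*}
In particular, with $K_n=(n-1)/(2nc_n^n)$,
\begin{equation}\label{sup}
\|u(t)\|_\infty\sim K_n\,\frac{M}{|B_{\rho(\Omega)}|}\,
\Lambda^{-\frac{n+3}2}e^{-n\Lambda}.
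\end{equation}

{\rm (ii)} With no condition on the support,
$\log\|u(t)\|_\infty\sim-n\Lambda(t)$ as $t\to\infty$, and
\begin{equation}\label{univ}
\|u(t)\|_\infty\le C_n\|u_0\|_\infty(1+\Lambda)^{-\frac{n+3}2}e^{-n\Lambda}
\qquad\text{for all }t>0 .
\end{equation}
\end{theorem}

By \eqref{sup}, the time dependence in \eqref{univ} cannot be improved.
The constant $c_n$ is defined by an orbit of a planar system, and we have
no closed formula for it. The power of $t$ in \eqref{Lambda} agrees with
that of \cite{GPV} under the change of dimension $N=n+1$ which relates
the radial solutions of the two critical equations, \cite{ISV}.

As in \cite{Ki} and \cite{GPV}, we view the solution in the variable
$\log|x|$ as a travelling front that advances into a slowly varying tail.
To get (i) the front, which lies near $\Lambda(t)$, must be located with
an error $o(1)$. Two further ingredients make this possible. First, the
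part of the tail that matters at large times is created as $t\downarrow0$,
and this is how $\rho(\Omega)$ enters. Second, the mass function admits
explicit barriers of variable width. Sections 2 to 5 contain the proof of
(i), and general data are treated in Section 6.

\head{Notation and known facts.} We write
\[
\gamma=p-1=\frac{n-1}{n+1},\qquad a=\frac{n+1}2,\qquad q=\frac{2n}{n-1},
\qquad \varphi(z)=|z|^{\gamma-1}z,\qquad \mu=\frac M\omega,
\]
so that $a\gamma=a-1=n/q$ and $1-\gamma=1/a$. The letters $C$ and
$\kappa$ denote large and small positive constants, and $f\asymp g$ means
$\kappa g\le f\le Cg$. We take $n^\gamma t$ as the new time, still called
$t$. Then
\begin{equation}\label{eq}
u_t=\dv\varphi(\nabla u/n),\qquad
\Lambda=\gamma\,(a\mu)^{-1/(a-1)}t^{1/\gamma}.
\end{equation}
The following properties will be used.

(P1) For $u_0\in L^1\cap L^\infty$ there is a unique solution
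$u\in C([0,\infty);L^1\cap L^2)$ with $\nabla u\in L^p(\RR^n\times(0,\infty))$.
It is bounded, and $u_t\in L^\infty_{loc}((0,\infty);L^2)$. The flow is a
contraction in $L^1$. Bounded solutions satisfy interior H\"older
estimates, and they are continuous up to $t=0$ if $u_0$ is continuous.
Weak sub- and supersolutions of finite energy obey the comparison
principle. See \cite{Br}, \cite{DB}, \cite{V06}.

(P2) The mass is conserved, \cite{V23}.

(P3) If $u$ is a solution, so are $\lambda^nu(\lambda x,t)$ and
$\lambda^{-a}u(x,\lambda t)$. By comparison, $t^{-a}u(x,t)$ is
nonincreasing in $t$, \cite{BC}.

(P4) If $u_0$ vanishes outside $B_{R_0}$, then $u(x,t)\ge u(y,t)$ whenever
$|y|\ge|x|+2R_0$. This is Aleksandrov's reflection argument, as in
\cite{CVW}. The hyperplane bisecting $x$ and $y$ does not meet $B_{R_0}$,
so $u$ can be compared with its reflection in a half-space.

Until Section 6 we assume that $u_0$ vanishes outside $B_{R_0}$, with
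$R_0\ge1$.

\section{Phase plane analysis}

For a radial solution we put $s=\log|x|$ and $U=|x|^nu$. Since
$(n+1)\gamma=n-1$, equation \eqref{eq} becomes
\begin{equation}\label{law}
U_t+\partial_s\,\varphi(U-U_s/n)=0 .
\end{equation}
We need two families of special solutions. The selfsimilar solutions of
the PLE with $p<2$ are studied in general in \cite{BV}; we derive here
what will be used.

\head{Travelling waves.} The function $\Theta(z)=(1+e^{-qz})^{1-a}$
satisfies
\begin{equation}\label{Theta}
\Theta'=n\Theta\,(1-\Theta^{1/(a-1)}),\qquad\text{that is,}\qquad
\varphi(\Theta-\Theta'/n)=\Theta .
\end{equation}
Hence $b\,\Theta(s-s_0-b^{\gamma-1}t)$ solves \eqref{law} for every $b>0$.
In the original variables we get the solutions
\begin{equation}\label{wave}
E(x,t)=b\,\big(|x|^q+r(t)^q\big)^{1-a},\qquad r'(t)=b^{\gamma-1}r(t).
\end{equation}
One of them lies above $u_0$ at $t=0$. Therefore, for some $\nu>0$,
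\begin{equation}\label{crude}
\|u(t)\|_\infty\le Ce^{-2n\nu t}.
\end{equation}

\head{Separate variables.} The function $U=t^aG(s)$ solves \eqref{law} if
\[
J'=-aG,\qquad\text{where}\quad J=(XG)^\gamma,\quad X=1-G'/(nG)>0.
\]
As in \cite{SV}, we reduce the profile equation to a quadratic system.
The variables $Z=-G'/G$ and $V=-J'/J$ give
\begin{equation}\label{syst}
Z'=(n+Z)(Z-V/\gamma),\qquad V'=V(V-Z).
\end{equation}
Conversely, a positive solution of \eqref{syst} yields a profile through
\begin{equation}\label{back}
X=1+Z/n,\qquad G^{1-\gamma}=X^\gamma V/a,
\end{equation}
as one checks by logarithmic differentiation.

In the wedge $0<V<Z<V/\gamma$ both $Z$ and $V$ decrease, and on its two
sides the vector field points strictly outwards. Consider the segment
$V=1$, $1\le Z\le1/\gamma$. The points whose forward orbits leave through
one side or through the other form two disjoint, nonempty, relatively open
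sets. Hence some orbit never leaves the wedge. We fix such an orbit, and
note that it also stays in the wedge backwards.

The origin is the only equilibrium in the closed wedge. So the orbit tends
to the origin forwards and to infinity backwards. At the backward end
\eqref{back} gives $Z\asymp G^{1/n}$, so that $(G^{-1/n})'\asymp1$. Thus
$G$ blows up at a finite value of $s$, which we take to be $s=0$. At the
forward end $Z\asymp G^{1/a}$, so that $(G^{-1/a})'\asymp1$. We conclude
that
\begin{equation}\label{size}
Z\asymp V\asymp1/s\ \text{ on }(0,\infty),\qquad
G\asymp s^{-n}\ \text{ on }(0,1],\qquad G\asymp s^{-a}\ \text{ on }[1,\infty).
\end{equation}

\head{Expansion at infinity.} Put $H=\gamma J^{-1/(a-1)}$. Then $H(0+)=0$
and
\begin{equation}\label{H}
H'=\frac1X,\qquad G=\frac1X\Big(\frac\gamma H\Big)^a,\qquad
V=\frac{a-1}{HX}=(a-1)\frac{H'}H .
\end{equation}
In particular $H\le s$. By \eqref{syst} we have $Z=V/\gamma+X'/X$, whence
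\[
1-H'=\frac Zn+O(s^{-2})=\frac an\,\frac{H'}H+\frac{X'}{nX}+O(s^{-2}).
\]
Integrating, we find a constant $c_*$ such that
\begin{equation}\label{expand}
s=H+\frac an\log H+c_*+o(1)\qquad\text{as }s\to\infty .
\end{equation}
We shall also need the function $Q=aX/V=HX^2/\gamma$. It is bounded on
$(0,1]$ by \eqref{size}, and therefore
\begin{equation}\label{Q}
\gamma Q(s)\le s+C\qquad\text{for all }s>0 .
\end{equation}

For $c\in\RR$ we put $F_c(x)=|x|^{-n}G(\log|x|-c)$ if $|x|>e^c$, and
$F_c=+\infty$ otherwise. Then $t^aF_c$ solves \eqref{eq} for $|x|>e^c$.
The function $F_c$ decreases in $|x|$, increases in $c$, and tends to
zero for $x\ne0$ as $c\to-\infty$. By \eqref{size}, for fixed $c<c'$,
\begin{equation}\label{gap}
\log(F_{c'}/F_c)\asymp1/\log|x|\qquad\text{for large }|x|.
\end{equation}

\section{Analysis of the tail}

\noindent{\bf The radius.} We call $c$ \emph{admissible} if
$u\le t^aF_c$ for all $t>0$ outside some fixed ball, and we let $s_*$ be
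the infimum of the admissible numbers.

(i) \emph{$s_*$ is finite.} For $\tau>0$, the solution
$(t+\tau)^aF_{\log R_0}$ exceeds $\|u_0\|_\infty$ near $|x|=R_0$. Comparing
outside $B_{R_0}$ and letting $\tau\to0$, we get $s_*\le\log R_0$. In the
other direction, (P3) and comparison in $|x|>r$ show that, for $r>e^c$,
\begin{equation}\label{ext}
u(\cdot,t_0)\ge t_0^aF_c\ \text{ on }|x|=r\quad\Longrightarrow\quad
u(\cdot,t_0)\ge t_0^aF_c\ \text{ for }|x|\ge r .
\end{equation}
By (P2) and \eqref{crude}, $u(y,t_0)>0$ for some $t_0>0$ and $|y|\ge3R_0$.
By (P4), the hypothesis of \eqref{ext} then holds with $r=R_0$ and $c$
very negative. Hence $s_*>-\infty$.

(ii) \emph{$s_*=\log\rho(\Omega)$.} Let $v$ be a second solution with
$\{u_0>0\}\subset\{v_0>0\}$. The data $\min(u_0,jv_0)$ tend to $u_0$ in
$L^1$ as $j\to\infty$. By (P1) the corresponding solutions tend to $u$
locally uniformly for $t>0$, and by (P3) they lie below
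$t^a\sup_\tau\tau^{-a}v(\cdot,\tau)$. So $F_\Omega$ and $s_*$ depend only
on $\Omega$, and they are nondecreasing in $\Omega$.

If $\Omega=B_r$, the first argument of (i) gives $s_*\le\log r$. We may
take $u_0$ continuous. For $e^c<r'<r$ we then have $u\ge t^aF_c$ on
$|x|=r'$ for small $t$, so $s_*\ge c$ by \eqref{ext}. Thus $s_*=\log r$
for the ball. Together with (iii) below, this shows that $e^{s_*}$ is the
radius defined in the Introduction.

(iii) \emph{For every $c<s_*$ there are $t_0,\kappa>0$ such that}
\begin{equation}\label{start}
u(\cdot,t_0)\ge t_0^a\min(F_c,\kappa)\qquad\text{in }\RR^n .
\end{equation}
Take $c<c'<s_*$. Replacing $r$ by $r+2R_0$ changes $\log F_{c'}(r)$ by
$O(1/r)$. By \eqref{gap} we can fix a large $r$ with
$F_{c'}(r+2R_0)\ge F_c(r)$. If $u\le t^aF_{c'}$ held on the sphere of
radius $r+2R_0$ for all $t$, then $c'$ would be admissible by comparison.
So $u(y,t_0)>t_0^aF_c(r)$ for some $t_0$ and some $y$ on that sphere. By
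(P4) the same bound holds for all $|x|\le r$, and \eqref{ext} gives
\eqref{start}.

\head{Persistence of the tail.} We claim that for every $\eps>0$ there is
$A$ such that, for $t\ge A$,
\begin{equation}\label{tail}
u\le t^aF_{s_*+\eps}\ \text{ if }\log|x|\ge A,\qquad
u\ge t^aF_{s_*-\eps}\ \text{ if }\log|x|\ge At^{1/\gamma}.
\end{equation}
The first bound follows from the definition of $s_*$. For the second, take
$s_*-\eps<c_1<c_2<s_*$ and apply \eqref{start} with $c=c_2$. By (P3) we may
assume that $t_0=1$. For $t\ge1$ and a large constant $A_1$ we put
\begin{gather*}
c(t)=c_1+\frac{c_2-c_1}t,\qquad S(t)=A_1(2t^{1/\gamma}-t),\\
P=F_{c(t)}^{-q/n},\qquad \underline u=t^a\big(P+e^{qS}\big)^{1-a}.
\end{gather*}
Let us check that $\underline u$ is a subsolution.

In the ball $|x|\le e^{c(t)}$ we have $\underline u=t^ae^{-nS}$, which
decreases in $t$ if $A_1$ is large. At a small distance $d$ from this
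ball, \eqref{size} gives $P=O(d^q)$ and $|\nabla P|+|P_t|=O(d^{q-1})$. So
$\underline u$ is $C^1$, and it is enough to compute outside the ball.

There $\varphi(\nabla\underline u/n)=-\underline u\,{\bf b}/t$, where
${\bf b}=\varphi(\nabla P/q)$. With $Q$ and $Z$ evaluated at $s-c(t)$, we
have
\[
{\bf b}\cdot\nabla P=qQP,\qquad a+\dv{\bf b}=nQ,\qquad
tP_t=\frac{q(c_2-c_1)}{nt}\,ZP .
\]
The first identity follows from $x\cdot\nabla P=qXP$ and \eqref{back}. The
second is the equation satisfied by $t^aF_c$ for constant $c$. Hence
\begin{equation}\label{res}
\underline u_t-\dv\varphi(\nabla\underline u/n)=
\frac{n\,\underline u}{t\,(P+e^{qS})}
\Big[e^{qS}(Q-tS')-\frac{c_2-c_1}{nt}\,ZP\Big].
\end{equation}
Put $z=s-S$. Since $\gamma tS'=S+A_1t/a$, estimate \eqref{Q} gives
\[
\gamma(Q-tS')\le z+C-A_1t/a,
\]
with $C$ independent of $A_1$. For large $A_1$, the bracket in \eqref{res}
is therefore negative unless $z\ge A_1t/(2a)$. In that region
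$P\ge e^{qs}$ and $Z\ge\kappa/s$, while $t\le Cz$ and $s\le Cz^{1/\gamma}$.
So the bracket is at most
$e^{qS}(Cz-\kappa z^{-1-1/\gamma}e^{qz})$, and this is negative when $A_1$
is large.

At $t=1$ we have $\underline u\le\min(F_{c_2},e^{-nA_1})\le u$ by
\eqref{start}. Thus $\underline u\le u$ for all $t\ge1$. For $s\ge2S(t)$
this gives
\[
u\ge t^aF_{c_1}(1+e^{-qs/2})^{1-a}\ge t^aF_{s_*-\eps},
\]
by \eqref{gap}, again for large $A_1$. This proves \eqref{tail}.

\section{Analysis of the front}

By the mass-preserving scaling in (P3) we may assume that
$\rho(\Omega)=1$, that is, $s_*=0$. We introduce the mass functions
\[
W(s,t)=\frac1\omega\int_{|x|<e^s}u\,dx,\qquad
N_c(s,t)=\frac1\omega\int_{|x|>e^s}t^aF_c\,dx
=\mu\Big(\frac{\Lambda}{H(s-c)}\Big)^{a-1}.
\]
The position $\sigma(t)$ of the front is defined by $N_0(\sigma,t)=\mu$,
that is, $H(\sigma)=\Lambda$. Its height is
\[
h(t)=(a-1)\mu/\Lambda=(\gamma t/\Lambda)^a .
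\]
By \eqref{H} and \eqref{expand},
\begin{equation}\label{sigma}
\sigma=\Lambda+\frac an\log\Lambda+c_*+o(1),\qquad
-\partial_sN_c=VN_c=\frac hX\Big(\frac{N_c}\mu\Big)^{1/\gamma},
\end{equation}
where $V$ and $X$ are evaluated at $s-c$. Finally, let
\[
\ell=\int_\RR\big({\bf 1}_{\{z>0\}}-\Theta(z)\big)\,dz,\qquad
\Psi(\xi)=\int_{-\infty}^{\xi+\ell}\Theta(z)\,dz .
\]
The function $\Psi$ is increasing and convex, and
$0<\Psi(\xi)-\xi_+\le C_0e^{-|\xi|}$. The function $\Psi-\xi\Psi'$ is
positive. It is $O(|\xi|e^{n\xi})$ at $-\infty$ and $O(\xi e^{-q\xi})$ at
$+\infty$. The aim of this section is to prove that, as $t\to\infty$,
\begin{equation}\label{front}
W(s,t)=h\,\Psi\Big(\frac{\mu-N_0(s,t)}h\Big)+o(h)
\qquad\text{uniformly for }s\ge\Lambda/2 .
\end{equation}

We fix $\eps\in(0,1/2)$. By (P2) and \eqref{tail}, for $t\ge A$,
\begin{equation}\label{masstail}
W\ge(\mu-N_\eps)_+\ \text{ if }s\ge A,\qquad
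W\le\mu-N_{-\eps}\ \text{ if }s\ge At^{1/\gamma}.
\end{equation}
We enlarge $A$ so that $N_\eps\le\mu/2$ for $s\ge At^{1/\gamma}$. We work
on $I\times[T_1,T]$, where $T$ is large, $I=[A,AT^{1/\gamma}]$, and
$T_1\ge T^\delta$ for some fixed $\delta>0$.

\head{Reduction to a radial solution.} Let $f(r)$ and $g(r)$ be the minimum
and the maximum of $u(\cdot,T_1)$ on $|x|=r$. By (P4),
$g(r+2R_0)\le f(r)$. So for every $r_1\ge1$,
\begin{align*}
\int_0^\infty(g-f)\,r^{n-1}dr
&\le C\|u(T_1)\|_\infty+C\int_0^\infty f\,(1+r)^{n-2}dr\\
&\le C\|u(T_1)\|_\infty\,r_1^{n-1}+C/r_1 .
\end{align*}
We choose $r_1=e^{2\nu T_1}$ and use \eqref{crude}. Let $v$ be the radial
solution with $v(x,T_1)=f(|x|)$, and let $w$ be its mass function. By (P1),
\begin{equation}\label{close}
0\le W-w\le Ce^{-2\nu T_1}=o(h(T))\qquad\text{for }t\ge T_1 .
\end{equation}

Since $v_t\in L^\infty_{loc}((T_1,\infty);L^2)$, the map
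$t\mapsto w(\cdot,t)\in C(I)$ is locally Lipschitz and differentiable
a.e.\ for $t>T_1$. Integrating the equation over balls gives, for a.e.\ $t$,
\[
\LL w:=w_t+\varphi(w_s-w_{ss}/n)=0 .
\]
For such $t$ the function $w_t$ is continuous in $s$, so $w(\cdot,t)$ is
$C^2$.

Now let $\Phi$ be smooth and put $D(t)=\max_I(w-\Phi)$. This function is
continuous on $[T_1,T]$ and locally Lipschitz for $t>T_1$. For a.e.\ $t$
its derivative equals $w_t-\Phi_t$ at any maximum point. If that point is
interior, then $w_s=\Phi_s$ and $w_{ss}\le\Phi_{ss}$ there, and so
\begin{equation}\label{max}
D'(t)\le-\LL\Phi\quad\text{at the maximum point.}
\end{equation}
In the same way, the derivative of $\max_I(\Phi-w)$ is at most $\LL\Phi$
at an interior maximum point.

\head{The barriers.} For $c=\pm\eps$ and a positive function $k(t)$ we take
\[
\Phi=k\,\Psi(\xi),\qquad \xi=(\mu-N_c)/k .
\]
Put $\theta=\Psi'(\xi)$ and $y=\theta^{1/(a-1)}\in(0,1)$, and let
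\begin{equation}\label{lambda}
\lambda=\frac{VN_c}{kX}=\frac h{kX^2}\Big(1-\frac{k\xi}\mu\Big)^{1/\gamma}.
\end{equation}
We have $\Phi_s=\theta t^aG$, and \eqref{Theta} gives
$\Phi_s-\Phi_{ss}/n=\theta Xt^aG\,(1-\lambda(1-y))$. Moreover,
$(Xt^aG)^\gamma=\partial_tN_c=aN_c/t$ and $\theta=\theta^\gamma\varphi(y)$.
Therefore
\begin{equation}\label{LPhi}
\LL\Phi=\frac{aN_c}t\,\theta^\gamma
\Big[\varphi\big(y+(1-\lambda)(1-y)\big)-\varphi(y)\Big]
+k'\,(\Psi-\xi\Psi').
\end{equation}
The first term has the sign of $1-\lambda$. This allows us to widen a
subsolution that is too narrow, and to narrow a supersolution that is too
wide.

\head{Lower bound.} Take $c=\eps$ and $T_1=T/2$, and let $k$ increase
linearly from $\eps h(T)$ to $(1-\eps)h(T)$. By \eqref{masstail} and
\eqref{close},
\begin{equation}\label{low}
\Phi-w\le C_0ke^{-|\xi|}+o(h(T))\qquad\text{for }s\ge A .
\end{equation}
So $\max_I(\Phi-w)\le2C_0\eps h(T)$ at $t=T_1$. If this inequality fails at
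a later time, then $|\xi|\le\log(1/\eps)$ at the maximum point, by
\eqref{low}. There $N_c=\mu+o(1)$, so the point is interior and
$X=1+o(1)$. Since $h(t)\ge h(T)$, formula \eqref{lambda} gives
$\lambda\ge1+\eps/2$. By \eqref{LPhi},
\[
\LL\Phi\le-\kappa/T+Ch(T)/T<0
\]
for large $T$. Thus the maximum decreases whenever it exceeds
$2C_0\eps h(T)$, and so it never does. To the right of $I$ we use
\eqref{low} directly. We obtain
\begin{equation}\label{lower}
W\ge k\Psi\big((\mu-N_\eps)/k\big)-2C_0\eps h,\qquad k=(1-\eps)h,
\end{equation}
for $t=T$ and $s\ge A$.

\head{Upper bound.} Take $c=-\eps$, $T_1=T^\delta$, $\Xi=(\log T)^2$, and
\[
k(t)=(1+\eps)h(t)+\big((T/t)^\eta-1\big)/\Xi .
\]
The small constant $\eta$ is chosen below, and then $\delta>0$ is chosen
with $a\delta<\eta(1-\delta)$. For large $T$ we have
\begin{equation}\label{kprime}
0<-tk'\le2\eta\,(k+1/\Xi)\qquad\text{on }[T_1,T].
\end{equation}
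At $t=T_1$ we have $N_c\le CT_1^a=o(k)$ on $I$. Hence
$\Phi\ge k\Psi(-1)\ge\mu$, and $D(T_1)\le0$.

For $s\le\nu t$, estimate \eqref{crude} gives $w\le C_1e^{-n\nu T_1}$. For
$s\ge At^{1/\gamma}$, estimate \eqref{masstail} gives $w\le\Phi$. So if
$D(t)>C_1e^{-n\nu T_1}$, a maximum point is interior and satisfies
\begin{equation}\label{contact}
\nu t<s<At^{1/\gamma},\qquad \Phi<\mu .
\end{equation}
We estimate $\LL\Phi$ at such a point.

(i) \emph{The case $|\xi|\ge\Xi$.} Either $\theta$ or $1-y$ is
$O(e^{-\Xi})$, while $N_c$, $\lambda$ and $|k'|$ are bounded by a power of
$T$. Since $\varphi$ is $\gamma$-H\"older continuous,
$|\LL\Phi|\le T^Ce^{-\gamma\Xi}$.

(ii) \emph{The case $|\xi|\le\Xi$.} If $k\le\Xi^{-2}$, the second formula
in \eqref{lambda} gives $\lambda\le(1+o(1))/(1+\eps)$. If $k\ge\Xi^{-2}$,
the first one and $V\le C/t$ give $\lambda\le C(\mu/k+\Xi)/t=o(1)$. In both
cases $0<\lambda\le1-\eps/3$. Since $\varphi'\ge\gamma$ on $(0,1]$, the
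bracket in \eqref{LPhi} is at least $\gamma\eps(1-y)/3$. The behaviour of
$\Theta$ at $\pm\infty$ shows that
\[
\theta^\gamma(1-y)\ge\kappa\,\frac{\Psi-\xi\Psi'}{1+\xi_+}
\qquad\text{for all }\xi .
\]
We also have
\[
\frac{N_c}{1+\xi_+}\ge\kappa\,(k+1/\Xi).
\]
Indeed, if $k\ge\mu/\Psi(-1)$, then $\Phi<\mu$ forces $\xi<-1$, so
$N_c\ge\mu+k$. If $k\le\mu/\Psi(-1)$, we use that $N_c\ge\kappa$ by
\eqref{contact}, and that $\xi\le\min(\mu/k,\Xi)$.

Inserting these bounds and \eqref{kprime} in \eqref{LPhi}, we get
\[
t\,\LL\Phi\ge(\kappa-2\eta)(k+1/\Xi)(\Psi-\xi\Psi').
\]
Here $\kappa$ depends on $n$, $\mu$, $\eps$ and $A$, but not on $\eta$,
$\delta$ or $T$. With $\eta=\kappa/2$ we have $\LL\Phi\ge0$.

By \eqref{max}, the two cases give
$D(T)\le C_1e^{-n\nu T_1}+T^{C+1}e^{-\gamma\Xi}=o(h(T))$. Using
\eqref{close}, and \eqref{masstail} to the right of $I$, we obtain
\begin{equation}\label{upper}
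W\le k\Psi\big((\mu-N_{-\eps})/k\big)+o(h),\qquad k=(1+\eps)h,
\end{equation}
for $t=T$ and $s\ge A$.

The function $(z,k)\mapsto k\Psi(z/k)$ is Lipschitz. By \eqref{sigma},
$|N_{\pm\eps}-N_0|\le C\eps h$ for $s\ge\Lambda/2$, with $C$ independent of
$\eps$. So \eqref{front} follows from \eqref{lower} and \eqref{upper} on
letting $T\to\infty$ and then $\eps\to0$.

\section{Convergence in relative error}

We put $c_n=e^{c_*-\ell}$. By \eqref{sigma}, the function $R$ of
Theorem \ref{main} is equivalent to $e^{\sigma-\ell}$. Replacing $R$ by an
equivalent function multiplies $\UU$ by $1+o(1)$, uniformly in $x$. We may
therefore take $R=e^{\sigma-\ell}$. For fixed $\delta>0$ we then have
\begin{equation}\label{Uout}
|x|^n\,\UU=(1+o(1))\,t^aG(s)\,\Theta(s-\sigma+\ell)
\qquad\text{uniformly for }|x|\ge\delta R,
\end{equation}
and $\|\UU(t)\|_\infty=\UU(0,t)\sim hR^{-n}$.

\head{The region $|x|\ge\delta R$.} Take $A$ as in \eqref{tail} with
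$\eps=1$. For $s\ge At^{1/\gamma}$ and $s\ge2\Lambda$, the convergence
$u/\UU\to1$ follows from \eqref{tail}, \eqref{gap} and \eqref{Uout}. It
remains to consider $\log(\delta R)\le s\le C\Lambda$, where
$|x|^n\UU\asymp h$.

Let $\xi=(\mu-N_0)/h$. By \eqref{sigma}, $\xi=s-\sigma+o(1)$ when
$s-\sigma$ is bounded. Since $\xi$ increases with $s$ and $\Theta$
increases to $1$, it follows that $\Psi'(\xi)=\Theta(s-\sigma+\ell)+o(1)$
uniformly when $s-\sigma$ is bounded below. So the $s$-derivative of the
main term of \eqref{front} is $(1+o(1))|x|^n\UU$.

Fix a small $z>0$. By \eqref{front}, the averages of $u$ and of $\UU$ over
each of the shells
\[
e^{-2z}|x|<|y|<e^{-z}|x|,\qquad e^{z}|x|<|y|<e^{2z}|x|
\]
have ratio $1+o(1)$. By (P4), $u(x,t)$ lies between the two averages of
$u$ when $t$ is large. On both shells $\UU(y,t)=(1+O(z))\,\UU(x,t)$.
Letting $t\to\infty$ and then $z\to0$, we get
\begin{equation}\label{outer}
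u/\UU\to1\quad\text{uniformly for }|x|\ge\delta R,\quad
\text{for every }\delta>0 .
\end{equation}

\head{The region $|x|\le\delta R$.} By (P4) and \eqref{outer}, applied at
radius $2\delta R$,
\begin{equation}\label{inlow}
u\ge(1-o(1))\big(1+(2\delta)^q\big)^{1-a}hR^{-n}.
\end{equation}
For the upper bound we use a travelling wave which is lower, and hence
faster, than the front. Fix $\eps\in(0,1/2)$ and put
$T_1=(1-\eps)^\gamma T$, so that $h(T_1)=h(T)/(1-\eps)$. Let $E$ be the
solution \eqref{wave} with
\[
b=(1+\eps)\beta^nh(T_1),\qquad r(T)=\beta R(T).
\]
We have $R'/R=\sigma'\sim\Lambda'=h^{\gamma-1}$. So we can fix $\beta>0$
so small that, for large $T$, $r(t)\le\beta R(t)$ on $[T_1,T]$ and
$r(T_1)\le1$. We then take $\delta$ much smaller than $\beta$, and compare
$u$ with $E$ in the set $|x|\le\delta R(t)$, $T_1\le t\le T$.

On the lateral boundary, \eqref{outer} gives
\[
|x|^nu\le(1+o(1))\,\delta^nh(T_1)
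<b\,\delta^n(\delta^q+\beta^q)^{1-a}\le|x|^nE .
\]
At $t=T_1$ and $4R_0\le|x|\le\delta R$, the value $u(x,T_1)$ is at most the
average of $u$ over $B_{|x|/2}$, by (P4). Hence \eqref{front} gives
\[
|x|^nu\le C\,W\big(\log(\delta R),T_1\big)\le C\delta^nh(T_1)
\le2^{1-a}b\le|x|^nE .
\]
At $t=T_1$ and $|x|\le4R_0$, the function $u$ is exponentially small by
\eqref{crude}, while $E\ge\kappa h(T)$. By comparison,
\[
u(x,T)\le E(0,T)=\frac{1+\eps}{1-\eps}\,h(T)R(T)^{-n}
\qquad\text{for }|x|\le\delta R(T).
\]
Since $\eps$ and $\delta$ are arbitrarily small, this bound, \eqref{inlow}
and \eqref{outer} show that $u/\UU\to1$ uniformly in $\RR^n$. In particular
$\|u(t)\|_\infty\sim hR^{-n}$. Undoing the scaling that made
$\rho(\Omega)=1$, we get \eqref{sup}. Part (i) of the theorem is proved.

\section{Application. General data of finite mass}

We now drop the assumption on the support and prove part (ii), together
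with two complements.

\head{The optimal decay estimate.} We use the concentration comparison
theorem for the PLE, \cite{V05}, \cite{V06}. Let $u_0^*$ be the symmetric
decreasing rearrangement of $u_0$. The theorem states that if $v_0$ is
radial and nonincreasing, and $\int_{B_r}u_0^*\le\int_{B_r}v_0$ for all
$r$, then $\|u(t)\|_\infty\le\|v(t)\|_\infty$ for all $t$.

Take $v_0=\|u_0\|_\infty{\bf 1}_B$, where the ball $B$ is chosen so that
the mass is $M$. By the two scalings in (P3),
$\|v(t)\|_\infty=\|u_0\|_\infty\Gamma(\Lambda)$ for a function $\Gamma\le1$
that depends only on $n$. By \eqref{sup},
$\Gamma(\Lambda)\sim K_n\Lambda^{-(n+3)/2}e^{-n\Lambda}$. This proves
\eqref{univ}.

We may also take for $v_0$ the multiple of $u_0^*{\bf 1}_{B_r}$ with mass
$M$, where $|B_r|\le|\Omega|$. Its positivity set is $B_r$, so
\[
\limsup_{t\to\infty}\ \Lambda^{\frac{n+3}2}e^{n\Lambda}\|u(t)\|_\infty
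\le K_n\,\frac M{|\Omega|},
\]
with equality when $\Omega$ is a ball. For bounded $\Omega$ this gives
$|B_{\rho(\Omega)}|\ge|\Omega|$. If $|\Omega|=\infty$ the limit is zero,
however fast $u_0$ decays. Thus compact support cannot be replaced in part
(i) by a decay condition.

\head{Convergence in $L^1$ and the logarithmic law.} Consider the function
of mass $M$
\[
\mathcal N(x,t)=(a-1)\mu\,\Lambda^{a-1}\,|x|^{-n}(\log|x|)^{-a}\,
{\bf 1}_{\{\log|x|>\Lambda\}} .
\]
Since $\log R\sim\Lambda$, dominated convergence in the variable
$\Lambda^{-1}\log|x|$ shows that $\|\UU(t)-\mathcal N(t)\|_1\to0$, whatever
the value of $\rho(\Omega)$. Every nonnegative $u_0\in L^1$ can be
approximated in $L^1$ by bounded, compactly supported data of the same
mass. So part (i) and the $L^1$ contraction give
\[
\|u(t)-\mathcal N(t)\|_1\to0\qquad\text{as }t\to\infty
\]
for every nonnegative solution of mass $M$.

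In particular, the mass of $u(t)$ in the ball of radius
$e^{(1+\eps)\Lambda}$ tends to $M(1-(1+\eps)^{1-a})>0$. Hence
$\|u(t)\|_\infty\ge\kappa e^{-n(1+\eps)\Lambda}$ for every $\eps>0$ and all
large $t$. For bounded data, this and \eqref{univ} give
$\log\|u(t)\|_\infty\sim-n\Lambda$, which completes the proof of
Theorem \ref{main}.

\end{document}
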